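# A short proof of the Dirac operator criterion for proto-bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen, Lang and Xiang proved that two dual skew algebroids and two 3-tensors form a proto-bialgebroid if and only if the square of an explicit Dirac operator $D$ is a function. We give a short, self-contained proof that uses only commutators. The operators $[D,e]$ lie in a Lie algebra that contains no nonzero function, and this replaces both the modular identities of the original proof and the symbol calculus of the quantization approach. The formula for $D^2$, its invariance, and the correspondence with split Courant algebroids follow in a few lines.

## 1. Introduction

### Known results

Dirac generating operators for Courant algebroids are due to Alekseev and Xu [AX] and Ševera [S, Letter 6]. An account using generalized connections is in [CD]. Kosmann-Schwarzbach [KS] constructed operators whose derived bracket is the bracket on the double $A\oplus A^*$ of a proto-bialgebroid.

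Chen and Stiénon [CS] proved that two dual Lie algebroids form a Lie bialgebroid exactly when a canonical operator of this kind squares to a function. Cai, Chen, Lang and Xiang [CCLX, Theorems 2.1 and 2.6] extended this to proto-bialgebroids and computed the function. I know of two routes to their theorem.

1. The proof in [CCLX] expands $D^2$ using volume forms, modular elements, Batalin–Vilkovisky operators and Laplacians. It cancels the terms through a chain of trace identities, several of them imported from [CS].

2. The more conceptual route is Ševera's idea, developed by Grützmann, Michel and Xu [GMX]. The master equation $\{\Theta,\Theta\}=0$ kills the leading symbol of $D^2$, and skew-symmetry of $D$ kills the next one. This requires a filtration of spinor differential operators, the identification of its graded Poisson algebra, and a formal adjoint. To obtain the theorem of [CCLX], one must also check that their operator is skew-symmetric with symbol $\Theta$, and translate the master equation into the explicit axioms [R1, R2, KS].

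### What is new

The contribution of this note is the proof in Sections 3 and 4. It consists of three short lemmas and the homogeneous components of one commutator identity. It uses no modular elements, symbols, adjoints or auxiliary connections, and it quotes no theorem about bialgebroids or Courant algebroids. It also shows that each axiom, separately, is equivalent to a condition on one homogeneous component of $D^2$.

The ingredients are classical. Identity (5) below is the basic identity of derived brackets (see [KS, AX]). The closure of generalized Lie derivatives on spinors is studied, for double field theory, in [CMWY]. The half-trace in Lemma 2 is the usual one in the spin representation (see [G]). What I have not seen elsewhere is their combination with the grading of the spinor bundle, which removes the need to compute any lower-order term of $D^2$.

## 2. Definitions and statement

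### Proto-bialgebroids

Let $A\to M$ be a vector bundle of rank $n\ge1$, let $m=\dim M$, and put $E=A\oplus A^*$. (In rank zero there is nothing to prove.) Throughout,
$$x,y,z\in\Gamma(A),\qquad \xi,\eta\in\Gamma(A^*),\qquad e,e'\in\Gamma(E),\qquad f\in C^\infty(M).$$

Assume that $A$ and $A^*$ are *skew algebroids*, called skew-symmetric dull algebroids in [CCLX]. That is, they carry skew brackets $[\ ,\ ]_A$, $[\ ,\ ]_*$ and anchors $a$, $a_*$ satisfying the Leibniz rule. No Jacobi identity is assumed.

Let $d$ on $\Gamma(\wedge A^*)$ and $d_*$ on $\Gamma(\wedge A)$ be the derivations given by the Chevalley–Eilenberg formula. Let $L_x$ and $L_\xi$ be the Lie derivatives of tensors extending $[x,\cdot]_A$ and $[\xi,\cdot]_*$. Cartan's formulas
$$L_x=d\iota_x+\iota_xd\ \text{ on forms},\qquad L_\xi=d_*\iota_\xi+\iota_\xi d_*\ \text{ on multivectors}$$
hold, because in each case the two sides are derivations that agree in degrees $0$ and $1$.

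Fix $\tau\in\Gamma(\wedge^3A)$ and $\phi\in\Gamma(\wedge^3A^*)$. Write $\phi(x,y)=\iota_y\iota_x\phi$ and $\tau(\xi,\eta)=\iota_\eta\iota_\xi\tau$. These data form a *proto-bialgebroid* if the following hold.

- **(P1)** $\sum_{\rm cyc}[[x,y]_A,z]_A=d_*\big(\phi(x,y,z)\big)+\sum_{\rm cyc}\iota_{\phi(x,y)}d_*z$.
- **(P2)** The same identity holds with $(A,d_*,\phi)$ replaced by $(A^*,d,\tau)$.
- **(P3)** $d_*[x,y]_A=L_xd_*y-L_yd_*x+\iota_{\phi(x,y)}\tau$.
- **(P4)** $d\phi=0$.
- **(P5)** $d_*\tau=0$.

When $n=1$, (P3) is understood to include its version with a function in place of $y$:
$$d_*\big(a(x)f\big)=L_xd_*f-\iota_{df}d_*x. \tag{P3$'$}$$
These are the axioms of [CCLX, Definition 1.2], in the sense in which they are used there. Section 6 explains why (P1)–(P3) have to be read this way.

### Spinors

Let $\mathcal L$ be a square root of $\wedge^nA^*\otimes\wedge^mT^*M$, and put
$$S=\bigoplus_kS_k,\qquad S_k=\wedge^kA\otimes\mathcal L .$$
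All our assertions are local, so we may assume that the bundles are trivial. An *operator* is an $\mathbb R$-linear endomorphism of $\Gamma(S)$. A bracket without a subscript is the graded commutator, and "commute" is meant in the graded sense.

Let $x$ act on $S$ by exterior multiplication and $\xi$ by contraction. Extend these actions multiplicatively, so that $\xi_1\wedge\dots\wedge\xi_k$ acts as $\iota_{\xi_1}\cdots\iota_{\xi_k}$. Multivectors $r$ and forms $\omega$ then act faithfully, and we identify them with their operators. We have
$$[x,\omega]=\iota_x\omega,\qquad [\xi,r]=\iota_\xi r. \tag{1}$$
In particular $[e,e']=2\langle e,e'\rangle$, where $\langle x+\xi,y+\eta\rangle=\frac12(\xi(y)+\eta(x))$.

A *derivation of $A$* is an $\mathbb R$-linear map $\delta:\Gamma(A)\to\Gamma(A)$ such that $\delta(fx)=f\delta x+X(f)x$ for some vector field $X$. Derivations of $A$ and of $A^*$ correspond by duality, and $L_x$, $L_\xi$ are examples.

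A derivation $\delta$ acts on multivectors and forms, on $\wedge^mT^*M$ by the Lie derivative along $X$, and on $\mathcal L$ by the rule $\delta(l^2)=2l\,\delta l$. It therefore gives an operator $\hat\delta$ of degree $0$. Each of these steps respects commutators, products and contractions, so
$$[\hat\delta_1,\hat\delta_2]=\widehat{[\delta_1,\delta_2]},\qquad [\hat\delta,r]=\delta r,\qquad[\hat\delta,\omega]=\delta\omega. \tag{2}$$

**Symmetry.** The line bundle $S_n$ is a square root of $\wedge^nA\otimes\wedge^mT^*M$, and $\omega\otimes l'\mapsto\omega l'$ is an isomorphism $\wedge A^*\otimes S_n\to S$. In this model $\xi$ acts by exterior multiplication, $x$ acts by contraction by (1), and $\hat\delta$ is the natural action of $\delta$ by (2). So exchanging $A$ and $A^*$ gives the same construction, with the degrees of operators reversed.

### The operator

For $l\in\Gamma(S_0)$, the section $\hat L_\xi l$ is $C^\infty(M)$-linear in $\xi$, as in [ELW]. Indeed, replacing $\xi$ by $f\xi$ produces the extra term $-a_*(\xi)f$ on $\wedge^nA^*$ and the opposite term on $\wedge^mT^*M$.

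Let $\breve d_*$ be the covariant derivative of this $A^*$-connection, and let $\breve\partial$ be its counterpart under the symmetry. Explicitly, for $l\in\Gamma(S_0)$ and $l'\in\Gamma(S_n)$,
$$\xi\,\breve d_*l=\hat L_\xi l,\quad[\breve d_*,r]=d_*r;\qquad\quad x\,\breve\partial l'=\hat L_xl',\quad[\breve\partial,\omega]=d\omega. \tag{3}$$
Define
$$D=\tau+\breve d_*+\breve\partial+\phi .$$
This is the operator $\bar D$ of [CCLX]. They use the convention $\iota_{\xi_1\wedge\dots\wedge\xi_k}=\iota_{\xi_k}\cdots\iota_{\xi_1}$, so our $\phi$ is their $-\iota_\phi$. Formula (10) below recovers their explicit expression.

The four terms of $D$ have degrees $3,1,-1,-3$, and $\tau^2=\phi^2=0$. Hence
$$D^2=F_4+F_2+F_0+F_{-2}+F_{-4},\qquad \deg F_k=k.$$

Following [AX], an odd operator $D$ is a *Dirac generating operator* if $[D,f]\in\Gamma(E)$ and $[[D,e],e']\in\Gamma(E)$ for all $f,e,e'$, and $D^2\in C^\infty(M)$.

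**Theorem A.** *The following are equivalent.*

1. *The data form a proto-bialgebroid.*
2. *$D^2\in C^\infty(M)$.*
3. *$D$ is a Dirac generating operator.*

*More precisely, each of the following equivalences holds on its own:*
$$\begin{gathered}
\text{(P1)}\iff F_{-2}=0,\qquad \text{(P2)}\iff F_2=0,\qquad \text{(P3)}\iff F_0\in C^\infty(M),\\
\text{(P4)}\iff F_{-4}=0,\qquad \text{(P5)}\iff F_4=0.
\end{gathered}$$

## 3. Three lemmas

The sections of $A$ generate $\Gamma(S)$ from $\Gamma(S_0)$. Therefore:

$(\ast)$ *A homogeneous operator that kills $\Gamma(S_0)$ and commutes with every $x$ is zero. In particular, an operator of negative degree that commutes with every $x$ is zero.*

**Lemma 1.** *Let $P$ be an operator of degree $k\geq0$ that commutes with every $x$. If $k<n$, or if $P$ commutes with functions, then $P\in\Gamma(\wedge^kA)$.*

*Proof.* Since $fx\in\Gamma(A)$, we have $x[P,f]=\pm[P,fx]=0$. For $k<n$, a section of $S_k$ killed by every $x$ is zero. So under either hypothesis $P$ is $C^\infty(M)$-linear on $\Gamma(S_0)$, and it agrees there with some $r\in\Gamma(\wedge^kA)$. Apply $(\ast)$ to $P-r$. ∎

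**Lemma 2.** *The graded space of operators*
$$\mathfrak g=\Gamma(\wedge^2A)\ \oplus\ \{\hat\delta:\delta\text{ a derivation of }A\}\ \oplus\ \Gamma(\wedge^2A^*)$$
*is a Lie algebra, and it acts faithfully on $\Gamma(E)$ by commutators. In particular, $\mathfrak g$ contains no nonzero function.*

*Proof.* By (1) and (2), an element $P=\pi+\hat\delta+\omega$ of $\mathfrak g$ satisfies
$$[P,x]=\delta x-\iota_x\omega,\qquad[P,\xi]=\delta\xi-\iota_\xi\pi.$$
These are sections of $E$, and they determine $\pi$, $\delta$ and $\omega$.

By (2), closure under commutators only requires $[\pi,\xi\wedge\eta]\in\mathfrak g$. The endomorphism $z\mapsto\xi(z)x$ is a derivation of $A$ with $X=0$. It acts on $\wedge A$ as $x\xi$ and on $\mathcal L$ as $-\frac12\xi(x)$. Hence
$$\tfrac12(x\xi-\xi x)=x\xi-\tfrac12\xi(x)\in\mathfrak g .$$
Now $\xi\wedge\eta=\frac12(\xi\eta-\eta\xi)$, and $u=[\pi,\xi]$ and $v=[\pi,\eta]$ are sections of $A$. So
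$$[\pi,\xi\wedge\eta]=\tfrac12(u\eta-\eta u)-\tfrac12(v\xi-\xi v)\in\mathfrak g.\qquad ∎$$

**Lemma 3.** *We have $[D,f]=d_*f+df$. The operators $H_e:=[D,e]$ lie in $\mathfrak g$, and*
$$H_x=d_*x+\hat L_x+\iota_x\phi,\qquad H_\xi=\iota_\xi\tau+\hat L_\xi+d\xi. \tag{4}$$

*Proof.* By (1), (3) and symmetry, it suffices to show that $[\breve d_*,\xi]=\hat L_\xi$. The two sides agree on $\Gamma(S_0)$ by (3). Moreover,
$$[[\breve d_*,\xi],x]=[\breve d_*,\xi(x)]+[\xi,d_*x]=d_*\iota_\xi x+\iota_\xi d_*x=[\hat L_\xi,x].$$
Apply $(\ast)$ to the difference. ∎

## 4. Proof of Theorem A

By Lemmas 2 and 3, $[D,f]$ and $e\circ e':=[H_e,e']$ are always sections of $E$. So statements 2 and 3 are equivalent. It remains to prove the five separate equivalences.

Since $[D^2,e]=[D,H_e]$, the Jacobi identity for operators gives
$$[[D^2,e],e']=H_{e\circ e'}-[H_e,H_{e'}]\ \in\ \mathfrak g. \tag{5}$$

Take $e=x$ and $e'=y$, and put $\alpha=\phi(x,y)$. By (4), $x\circ y=[x,y]_A-\alpha$. Substituting (4) into (5) and separating the degrees $-2$, $0$ and $2$ gives
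$$[[F_{-4},x],y]=\iota_{[x,y]_A}\phi-L_x\iota_y\phi+L_y\iota_x\phi-d\alpha, \tag{6}$$
$$[[F_{-2},x],y]=\hat L_{[x,y]_A}-[\hat L_x,\hat L_y]-\hat L_\alpha-[d_*x,\iota_y\phi]+[d_*y,\iota_x\phi], \tag{7}$$
$$[[F_0,x],y]=d_*[x,y]_A-L_xd_*y+L_yd_*x-\iota_\alpha\tau. \tag{8}$$
For $k=-4$ or $k=-2$, two applications of $(\ast)$ show that $F_k=0$ if and only if $[[F_k,x],y]=0$ for all $x,y$.

**Axioms (P4) and (P5).** The first two terms on the right of (6) sum to $-\iota_yL_x\phi$, and the last two sum to $\iota_yd\iota_x\phi$. So (6) equals $-\iota_y\iota_xd\phi$. Hence (P4) is equivalent to $F_{-4}=0$. By symmetry, (P5) is equivalent to $F_4=0$.

**Axioms (P1) and (P2).** The operator (7) is an element of degree $0$ in $\mathfrak g$, so it equals $\hat\delta$ for some derivation $\delta$. We read off $\delta z=[\hat\delta,z]$ term by term.

- The first two terms give $\sum_{\rm cyc}[[x,y]_A,z]_A$.
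- The third gives $-L_\alpha z=-d_*\big(\phi(x,y,z)\big)-\iota_{\phi(x,y)}d_*z$.
- For a bivector $\pi$ and a 2-form $\omega$, (1) gives $[[\pi,\omega],z]=[\pi,[\omega,z]]=\iota_{\iota_z\omega}\pi$. So the last two terms give $-\iota_{\phi(y,z)}d_*x-\iota_{\phi(z,x)}d_*y$.

Thus $\delta z$ is the difference of the two sides of (P1). Hence (P1) is equivalent to $F_{-2}=0$. By symmetry, (P2) is equivalent to $F_2=0$.

**Axiom (P3).** By (8), the identity (P3) says that $[F_0,x]$ commutes with every $y$. Likewise (P3′) says that $[F_0,x]$ commutes with functions, since the degree $1$ part of $[[D^2,x],f]=[D,a(x)f]-[H_x,[D,f]]$ is
$$[[F_0,x],f]=d_*\big(a(x)f\big)-L_xd_*f+\iota_{df}d_*x. \tag{9}$$
Both conditions hold if $F_0$ is a function.

Conversely, assume (P3), including (P3′) if $n=1$. By Lemma 1, $[F_0,x]$ is a section of $A$. So $[[F_0,x],\xi]$ is a function, namely the pairing of this section with $\xi$. It is also the degree $0$ part of $[[D^2,x],\xi]$, so it lies in $\mathfrak g$ by (5). By Lemma 2 it is zero.

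Since $\xi$ is arbitrary, $[F_0,x]=0$ for every $x$. Lemma 1 with $k=0$ now shows that $F_0$ is a function. ∎

## 5. Consequences

### The Courant algebroid

By (4), the operation $\circ$ is the usual Dorfman bracket:
$$(x+\xi)\circ(y+\eta)=\big([x,y]_A+L_\xi y-\iota_\eta d_*x-\tau(\xi,\eta)\big)+\big([\xi,\eta]_*+L_x\eta-\iota_yd\xi-\phi(x,y)\big).$$
Also $[H_e,f]=\rho(e)f$, where $\rho=a+a_*$. We recover the doubling theorem of Liu, Weinstein and Xu [LWX] and Roytenberg [R1, R2].

**Corollary.** *The conditions of Theorem A hold if and only if $(E,\langle\ ,\ \rangle,\circ,\rho)$ is a Courant algebroid.*

*Proof.* Three of the five Courant axioms always hold. Applying the derivation $[H_e,\cdot]$ to $fe'$ and to $[e',e'']=2\langle e',e''\rangle$ gives the Leibniz rule and the invariance of the metric. The third is $e\circ e=[D,e^2]=(d_*+d)\langle e,e\rangle$.

The other two axioms are
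$$(e\circ e')\circ e''=e\circ(e'\circ e'')-e'\circ(e\circ e''),\qquad\rho(e\circ e')=[\rho(e),\rho(e')].$$
They say that the right side of (5) commutes with sections of $E$ and with functions. By Lemma 2, this means that $[[D^2,e],e']=0$ for all $e,e'$.

That condition holds if $D^2$ is a function. Conversely, if it holds, then $[D^2,e]$ also commutes with all functions, as these have the form $[y,\eta]$. So (6)–(9) and their symmetric counterparts vanish, which gives (P1)–(P5). ∎

### The characteristic function

We now prove the second main theorem of [CCLX]. Choose nowhere vanishing local sections $\Omega$ of $\wedge^nA^*$ and $s$ of $\wedge^mT^*M$, and let $V\in\Gamma(\wedge^nA)$ be dual to $\Omega$. The modular elements $X_0\in\Gamma(A)$ and $\xi_0\in\Gamma(A^*)$ are defined by
$$L_\xi(\Omega\otimes s)=\xi(X_0)\,\Omega\otimes s,\qquad L_x(s\otimes V)=\xi_0(x)\,s\otimes V.$$

With the contraction convention of [CCLX], put $\langle\tau|\phi\rangle=\iota_\phi\tau$, and define $\partial$ on $\Gamma(\wedge A)$ by $\partial\iota_\omega V=-(-1)^k\iota_{d\omega}V$ for $k$-forms $\omega$. Our action of $\omega$ is $(-1)^{k(k-1)/2}\iota_\omega$, so in our notation this definition reads $\partial(\omega V)=-(d\omega)V$.

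**Theorem B.** *Trivialize $\mathcal L$ locally by a section $l$ with $l^2=\pm\Omega\otimes s$. Then*
$$D=d_*+\tfrac12X_0-\partial+\tfrac12\iota_{\xi_0}+\tau-\iota_\phi. \tag{10}$$
*For a proto-bialgebroid, the function $\breve f=D^2$ is*
$$\breve f=\tfrac14\xi_0(X_0)-\tfrac12\partial X_0-\langle\tau|\phi\rangle. \tag{11}$$
*It is independent of $\Omega$, $s$ and $\mathcal L$, and it satisfies*
$$L_{X_0}(\Omega\otimes s)=4\big(\breve f+\langle\tau|\phi\rangle\big)\,\Omega\otimes s,\qquad L_{\xi_0}(s\otimes V)=4\big(\breve f+\langle\tau|\phi\rangle\big)\,s\otimes V. \tag{12}$$

*Proof.* Put $l'=Vl$, so that $l'^2=\pm s\otimes V$. By (3), $\breve d_*l=\frac12X_0l$ and $\breve\partial l'=\frac12\xi_0l'$. Therefore
$$\breve d_*(rl)=\big(d_*r+\tfrac12X_0\wedge r\big)l,\qquad \breve\partial(\omega l')=\big(d\omega+\tfrac12\xi_0\wedge\omega\big)l',$$
which gives (10).

To find $\breve f$, apply $F_0=[\breve d_*,\breve\partial]+[\tau,\phi]$ to $l$. Since $\breve\partial l=\phi l=0$,
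$$\big(\breve f+\langle\tau|\phi\rangle\big)l=\tfrac12\breve\partial(X_0l).$$
Substituting $\breve\partial=-\partial+\frac12\iota_{\xi_0}$ gives (11).

By Lemma 3, we also have $\breve\partial(X_0l)=[\breve\partial,X_0]l=\hat L_{X_0}l$. This gives the first equation of (12), and the second follows by symmetry.

Finally, $D$ was defined without $\Omega$ or $s$, and (11) does not involve $\mathcal L$. So $\breve f$ depends on none of them. ∎

## 6. Two remarks on the axioms

The axioms in [CCLX] are introduced as the conditions for $A\oplus A^*$ to be a Courant algebroid. By the Corollary, our (P1)–(P5) are exactly those conditions. At two points, a strictly literal reading of the printed definition would give something else.

**The last term of (P1).** In [CCLX] this term is written $\iota_\phi\big(d_*(x\wedge y\wedge z)\big)$, and similarly in (P2). It must be read as our cyclic sum. If it is read as the full contraction of a 3-form with a 4-vector, the theorem fails.

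For example, let $M$ be a point, and let $A$ have basis $u_1,u_2,u_3$ and zero bracket. On the dual basis, let $[u^1,u^2]_*=u^2$, with $u^3$ central. Take $\tau=0$ and $\phi=\Omega=u^1\wedge u^2\wedge u^3$. Since $\wedge^4A=0$, all five axioms would hold under the full-contraction reading. But (10) gives $D=d_*+\frac12u_1-\iota_\phi$, so $DV=-1$ and $D^2V=-\frac12u_1$. Our (P1) excludes this example, because its right side at $(u_1,u_2,u_3)$ equals $u_1$.

**Rank one.** For $n\ge2$, Section 4 shows that (P3) implies (P3′). For $n=1$, the identity (P3) for sections $x,y$ is vacuous, and (P3′) cannot be omitted. The proof in [CCLX] likewise uses the compatibility axiom with a function as an argument.

For example, take $M=\mathbb R$, with dual frames $u,u^*$ and $a(u)=a_*(u^*)=\partial_t$. All the axioms other than (P3′) hold, but $D=(u+u^*)\partial_t$ and $D^2=\partial_t^2$.
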